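\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large A short proof of the quenched CLT for orthomartingales}

\bigskip

Abstract
\end{center}

We give a short proof of the quenched central limit theorem of Peligrad and
Voln\'{y} for stationary orthomartingales, under their moment conditions. The
differences are viewed as the entries of a matrix. An elementary martingale
inequality shows that the sum of the entries is asymptotically normal when the
Hilbert--Schmidt norm converges and the operator norm is negligible. Both
properties follow from the ergodic theorem. The proof needs no truncation and no
one-dimensional quenched theorem, and the filtration does not have to be
commuting. The functional form is obtained as well.

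\section{Introduction and the quenched CLT}

A limit theorem for a stationary process is called quenched if it holds under
almost every conditional distribution given the past. For a Markov chain this
amounts to starting the chain at a point. Averaging over the past turns a
quenched CLT into the usual, annealed, one, but the converse fails (Voln\'{y} and
Woodroofe, 2010). Stationary ergodic martingale differences with finite variance
always satisfy the quenched CLT; see Derriennic and Lin (2001).

For random fields, the role of martingales is played by orthomartingales (see
Khoshnevisan, 2002). Their annealed CLT was proved by Wang and Woodroofe (2013)
for Bernoulli fields, and by Voln\'{y} (2015) when one of the shifts is ergodic.
The limit laws arising without that assumption are studied in Giraudo et al.
(2024) and Voln\'{y} (2026). The quenched CLT is due to Peligrad and Voln\'{y}
(2020). Later work, such as Zhang et al. (2020), takes it as an input and
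transfers it to other fields by approximation. Our purpose is to simplify its
proof.

We work on a probability space $(\Omega,\mathcal{K},P)$ with two commuting
automorphisms $T$ and $S$. Fix a sigma field $\mathcal{F}_{0,0}\subset\mathcal{K}$
and an $\mathcal{F}_{0,0}$-measurable variable $X_{0,0}$. For $i,j\in\mathbb{Z}$ put
\[
\mathcal{F}_{i,j}=T^{-i}S^{-j}\mathcal{F}_{0,0},\qquad
X_{i,j}=X_{0,0}\circ T^{i}S^{j},\qquad
E_{i,j}=E(\,\cdot\,|\mathcal{F}_{i,j}).
\]
We suppose that $\mathcal{F}_{i,j}$ increases in each index and that the $X_{i,j}$
are orthomartingale differences:
\begin{equation}
E_{k,l}X_{i,j}=0\quad\text{whenever }k<i\text{ or }l<j. \label{ortho}
\end{equation}
Let $P^{\omega}$ be a regular version of $P(\,\cdot\,|\mathcal{F}_{0,0})(\omega)$,
with expectation $E^{\omega}$. Write $\Rightarrow$ for convergence in distribution
and $S_{n,v}=\sum_{i=0}^{n-1}\sum_{j=0}^{v-1}X_{i,j}$. The following is Theorem 1
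of Peligrad and Voln\'{y} (2020).

\begin{theorem}
\label{main}Let $T$ or $S$ be ergodic and let $EX_{0,0}^{2}=\sigma^{2}<\infty$.
Then, for $P$-almost every $\omega$,
\[
n^{-1}S_{n,n}\Rightarrow N(0,\sigma^{2})\quad\text{under }P^{\omega}
\text{ as }n\rightarrow\infty.
\]
If moreover $E(X_{0,0}^{2}\log(1+|X_{0,0}|))<\infty$, then, for $P$-almost every
$\omega$,
\[
(nv)^{-1/2}S_{n,v}\Rightarrow N(0,\sigma^{2})\quad\text{under }P^{\omega}
\text{ as }n\wedge v\rightarrow\infty.
\]
\end{theorem}

The original statement also assumes that the filtration is commuting, that is,
$E_{i,j}E_{k,l}=E_{i\wedge k,j\wedge l}$. We shall not use this.

The original proof first reduces to bounded variables, by truncating and
projecting. It then groups the rows into blocks and finds the limit law of each
block by a vector form of the one-dimensional quenched CLT. Uniform integrability
and several nested limits lead from there to the convergence of the sum of the
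squared row sums. We replace these steps by one inequality (Lemma \ref{ineq}). It
gives a CLT that does not involve stationarity, and can therefore be applied
directly under $P^{\omega}$.

For a matrix $A=(a_{i,j})$, let $\Vert A\Vert$ be its operator norm and
$|A|=(\sum a_{i,j}^{2})^{1/2}$ its Hilbert--Schmidt norm. For vectors, $|\cdot|$ is
the Euclidean norm. A random matrix with square integrable entries will be called
an \emph{orthomartingale matrix} if every row after the first has conditional mean
zero given the preceding rows, and the same is true of the columns.

\begin{theorem}
\label{matrix}Let $(A^{(r)})_{r\geq1}$ be orthomartingale matrices of any sizes,
and let $\sigma>0$. Suppose that
\[
|A^{(r)}|^{2}\rightarrow\sigma^{2}\text{ in probability},\qquad
\sup_{r}E|A^{(r)}|^{2}<\infty,\qquad E\Vert A^{(r)}\Vert^{2}\rightarrow0.
\]
Then the sum of the entries of $A^{(r)}$ converges in distribution to
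$N(0,\sigma^{2})$.
\end{theorem}

This is McLeish's martingale CLT with two indices, the operator norm taking the
place of the largest difference. The last condition excludes the example
$X_{i,j}=\xi_{i}\eta_{j}$ of Wang and Woodroofe (2013), whose limit is not normal.
There the matrix has rank one, so its two norms are equal.

Two ingredients come from the earlier proofs. Applying McLeish's theorem to the
row sums is the idea of Voln\'{y} (2015). Treating conditional averages by the
ergodic theorem for Dunford--Schwartz operators is that of Peligrad and Voln\'{y}
(2020). Conditions comparing the two norms are classical for the coefficients of a
quadratic form in independent variables (see de Jong, 1987), whereas here they
concern the random matrix itself. The tiling in Lemma \ref{norms} is the usual
device of subadditive ergodic theory (Akcoglu and Krengel, 1981). The proof of
Theorem \ref{matrix} uses a standard stopping argument, the $L_{2}$ case of
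Stein's (1970) inequality, and L\'{e}vy's symmetrization, all of which are written
out. We do not know of an earlier statement of Theorem \ref{matrix} or Lemma
\ref{ineq}.

Section \ref{proofs} proves both theorems. Section \ref{functional}, which is not
needed for them, derives the functional form. The classical results that we quote
are stated in Section \ref{aux}.

\section{Proofs of Theorems \ref{main} and \ref{matrix}\label{proofs}}

The operator norm does not increase when rows or columns are deleted. In
particular, it bounds the length of every row and column. Also, if a matrix $B$ is
cut by horizontal and vertical lines into blocks $B_{k,l}$, then
\begin{equation}
\Vert B\Vert^{2}\leq\sum\nolimits_{k,l}\Vert B_{k,l}\Vert^{2}. \label{tile}
\end{equation}
Indeed, for unit vectors $y$ and $z$ cut in the same way,
$\langle y,Bz\rangle\leq\sum_{k,l}\Vert B_{k,l}\Vert\,|y_{k}|\,|z_{l}|$, and the
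Cauchy--Schwarz inequality applies.

\bigskip

\noindent\textbf{Proof of Theorem \ref{main}}

\medskip

We may assume that $\sigma>0$ and, by symmetry, that $T$ is ergodic. The two parts
are proved together: $(n,v)\rightarrow\infty$ means $n=v\rightarrow\infty$ in the
first part and $n\wedge v\rightarrow\infty$ in the second. Consider the matrices
\[
Z_{n,v}=(X_{i,j})_{0\leq i<n,\,0\leq j<v}.
\]

\begin{lemma}
\label{norms}Almost surely, as $(n,v)\rightarrow\infty$,
\[
\frac{|Z_{n,v}|^{2}}{nv}\rightarrow\sigma^{2},\qquad
\frac{E_{0,0}|Z_{n,v}|^{2}}{nv}\rightarrow\sigma^{2},\qquad
\frac{E_{0,0}\Vert Z_{n,v}\Vert^{2}}{nv}\rightarrow0.
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{norms}.} Fix $a,b\geq1$ and let $f$ be
$|Z_{a,b}|^{2}$ or $\Vert Z_{a,b}\Vert^{2}$. Then $f\in L_{1}$, and
$f\in L\log L$ in the second part. By Jensen's inequality the same holds for
$E_{0,0}f$. Put
\[
H_{p,q}f=\frac{1}{pq}\sum_{i=0}^{p-1}\sum_{j=0}^{q-1}f\circ T^{ai}S^{bj}.
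\]
For integrable $g$ and $k,l\geq0$ we have
$(E_{0,0}g)\circ T^{k}S^{l}=E_{k,l}(g\circ T^{k}S^{l})$ and
$E_{0,0}E_{k,l}=E_{0,0}$. Hence the operators $Ug=E_{0,0}(g\circ T^{a})$ and
$Vg=E_{0,0}(g\circ S^{b})$ commute, and
$U^{i}V^{j}E_{0,0}f=E_{0,0}(f\circ T^{ai}S^{bj})$. Theorem \ref{ergodic}, applied
to the compositions with $T^{a},S^{b}$ and then to $U,V$, shows that
\begin{equation}
H_{p,q}f\ \text{ and }\ E_{0,0}H_{p,q}f\ \text{ converge a.s. as }
(p,q)\rightarrow\infty. \label{conv}
\end{equation}

Taking $a=b=1$, we see that the first two limits in the lemma exist. They equal
$\sigma^{2}$ because, by stationarity and the ergodicity of $T$,
\begin{equation}
E\Big|\frac{|Z_{n,v}|^{2}}{nv}-\sigma^{2}\Big|\leq
E\Big|\frac{1}{n}\sum_{i=0}^{n-1}X_{i,0}^{2}-\sigma^{2}\Big|\rightarrow0.
\label{mean}
\end{equation}

Let $\Lambda=\limsup\,(nv)^{-1}E_{0,0}\Vert Z_{n,v}\Vert^{2}$. Take $a=b=m$ and
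$f=\Vert Z_{m,m}\Vert^{2}$. Covering $Z_{n,v}$ by squares of side $m$, we get from
(\ref{tile}) that $\Vert Z_{n,v}\Vert^{2}\leq pq\,H_{p,q}f$, where
$p=\lceil n/m\rceil$ and $q=\lceil v/m\rceil$. So (\ref{conv}) and Fatou's lemma
give $E\Lambda\leq m^{-2}E\Vert Z_{m,m}\Vert^{2}$. Now let $m$ be a multiple of a
fixed integer $h$, and cut $Z_{m,m}$ into $m/h$ strips of $h$ columns. By
(\ref{tile}) and stationarity,
\[
E\Lambda\leq\frac{E\Vert Z_{m,h}\Vert^{2}}{mh}
=\frac{1}{h}\,E\Big\Vert\frac{1}{m}Z_{m,h}^{\top}Z_{m,h}\Big\Vert.
\]
The last matrix has size $h\times h$, and its entries are
$m^{-1}\sum_{i<m}X_{i,j}X_{i,k}$. Since $T$ is ergodic, they converge in $L_{1}$ to
$E(X_{0,j}X_{0,k})$ as $m\rightarrow\infty$. This limit is $\sigma^{2}$ for $j=k$,
and $0$ otherwise by (\ref{ortho}). Thus $E\Lambda\leq\sigma^{2}/h$ for every $h$,
and $\Lambda=0$ a.s. $\square$

\bigskip

\noindent\textbf{End of proof of Theorem \ref{main}.} We check that the martingale
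property survives conditioning. Let $i\geq1$ and $j\geq0$. Let $B$ be a finite
intersection of events $\{X_{k,l}\leq c\}$ with $0\leq k<i$, $l\geq0$ and $c$
rational ($B=\Omega$ is allowed). Then $B\in\mathcal{F}_{i-1,u}$ for some
$u\geq0$, and this sigma field contains $\mathcal{F}_{0,0}$. By (\ref{ortho}),
$E^{\omega}(X_{i,j}1_{B})=0$ for almost every $\omega$. There are countably many
triples $(i,j,B)$, and for each $i$ the sets $B$ form a $\pi$-system generating the
sigma field of the rows $0,\dots,i-1$. The columns are treated in the same way.
Hence, for almost every $\omega$, all the $Z_{n,v}$ are orthomartingale matrices
under $P^{\omega}$.

An event of $P$-probability one has $P^{\omega}$-probability one for almost every
$\omega$. So, by Lemma \ref{norms}, for every $\omega$ outside a single null set
the matrices $(nv)^{-1/2}Z_{n,v}$ satisfy the hypotheses of Theorem \ref{matrix}
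under $P^{\omega}$, along every sequence $(n,v)\rightarrow\infty$. The sum of their
entries is $(nv)^{-1/2}S_{n,v}$. $\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{matrix}}

\medskip

The main step compares the squared length of a vector martingale with the sum of
the squared lengths of its increments.

\begin{lemma}
\label{ineq}Let $A$ be a random matrix with square integrable columns
$x_{0},\dots,x_{v-1}$ such that $E(x_{k}|x_{0},\dots,x_{k-1})=0$ for $k\geq1$. Put
$M=\sum_{k}x_{k}$, $\alpha=E\Vert A\Vert^{2}$ and $\beta=E|A|^{2}$. Then, for every
$\delta>0$,
\[
P\big(\big||M|^{2}-|A|^{2}\big|>\delta\big)\leq\frac{12\sqrt{\alpha\beta}}{\delta}.
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{ineq}.} We may assume that $\alpha>0$. Let
$A_{k}$ be the matrix with columns $x_{0},\dots,x_{k}$, let $\mathcal{G}_{k}$ be the
sigma field it generates, and let $M_{k}=x_{0}+\dots+x_{k}$, $M_{-1}=0$. Then
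$E|M|^{2}=\beta$ and
\[
|M|^{2}-|A|^{2}=2\sum\nolimits_{k}c_{k},\qquad\text{where }
c_{k}=\langle x_{k},M_{k-1}\rangle.
\]
Given $K,L>0$, let $\tau$ be the first $k$ for which $|M_{k}|>K$ or
$\Vert A_{k}\Vert>L$, and let $\tau=v$ if there is none. By the inequalities of
Doob and Markov,
\[
P(\tau<v)\leq\beta/K^{2}+\alpha/L^{2}.
\]
On $\{\tau=v\}$ the sum $\sum_{k}c_{k}$ equals
$R=\sum_{k<v}c_{k}1_{\{k\leq\tau\}}$. The terms of $R$ are square integrable
martingale differences, because $M_{k-1}1_{\{k\leq\tau\}}$ is
$\mathcal{G}_{k-1}$-measurable and bounded by $K$. Since also
$c_{\tau}^{2}\leq K^{2}\Vert A\Vert^{2}$ on $\{\tau<v\}$, we get
\[
ER^{2}\leq K^{2}\alpha+E\sum\nolimits_{k<\tau}c_{k}^{2}.
\]

The point of the proof is that, in the last sum, all the vectors $M_{k-1}$ can be
traded for the single vector $M$. Indeed, $x_{k}1_{\{k<\tau\}}$ is bounded and
$\mathcal{G}_{k}$-measurable, and $M_{k-1}=E(M-x_{k}|\mathcal{G}_{k})$. Therefore
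\[
c_{k}1_{\{k<\tau\}}
=E\big(\langle x_{k},M-x_{k}\rangle1_{\{k<\tau\}}\,\big|\,\mathcal{G}_{k}\big).
\]
The columns $x_{k}$ with $k<\tau$ form a matrix of operator norm at most $L$. So
$\sum_{k<\tau}\langle x_{k},M\rangle^{2}\leq L^{2}|M|^{2}$ and
$\sum_{k<\tau}|x_{k}|^{4}\leq L^{2}|A|^{2}$. By Jensen's inequality,
\[
E\sum\nolimits_{k<\tau}c_{k}^{2}\leq
2E\sum\nolimits_{k<\tau}\big(\langle x_{k},M\rangle^{2}+|x_{k}|^{4}\big)
\leq4L^{2}\beta.
\]
The probability in the lemma is thus at most
\[
P(\tau<v)+\frac{4ER^{2}}{\delta^{2}}\leq
\frac{\beta}{K^{2}}+\frac{\alpha}{L^{2}}
+\frac{4K^{2}\alpha+16L^{2}\beta}{\delta^{2}}.
\]
Choose $K^{2}=\frac{\delta}{2}\sqrt{\beta/\alpha}$ and
$L^{2}=\frac{\delta}{4}\sqrt{\alpha/\beta}$. $\square$

\bigskip

\noindent\textbf{End of proof of Theorem \ref{matrix}.} We omit the index $r$. Let
$D_{0},\dots,D_{n-1}$ be the row sums of $A=(a_{i,j})$, and put
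\[
w_{i}=D_{i}^{2}-\sum\nolimits_{j}a_{i,j}^{2},\qquad
\gamma=12\big(E\Vert A\Vert^{2}\,E|A|^{2}\big)^{1/2}.
\]
By hypothesis, $\gamma\rightarrow0$. Deleting rows preserves the martingale
property of the columns and increases neither norm. So Lemma \ref{ineq} gives, for
every set $I$ of rows,
\begin{equation}
P\Big(\Big|\sum\nolimits_{i\in I}w_{i}\Big|>\delta\Big)\leq\gamma/\delta.
\label{subsets}
\end{equation}
Taking all the rows, we obtain $\sum_{i}D_{i}^{2}\rightarrow\sigma^{2}$ in
probability.

Next, if $|w_{i}|>2\delta$, then of any two sets that differ only in the element
$i$, at least one has a sum of modulus larger than $\delta$. Averaging
(\ref{subsets}) over all $2^{n}$ sets $I$ therefore yields
$P(\max_{i}|w_{i}|>2\delta)\leq2\gamma/\delta$. As
$D_{i}^{2}\leq|w_{i}|+\Vert A\Vert^{2}$, it follows that
$\max_{i}|D_{i}|\rightarrow0$ in probability.

Finally, $E\max_{i}D_{i}^{2}\leq\sum_{i}ED_{i}^{2}=E|A|^{2}$ is bounded. The term
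$D_{0}$ tends to $0$ in probability, and $D_{1},\dots,D_{n-1}$ are martingale
differences for the filtration of the rows. Theorem \ref{mcleish} gives
$\sum_{i}D_{i}\Rightarrow N(0,\sigma^{2})$. $\square$

\section{Quenched functional CLT\label{functional}}

The same tools give the invariance principle of Peligrad and Voln\'{y} (2020). For
$(t,s)\in[0,1]^{2}$ put $W_{n,v}(t,s)=(nv)^{-1/2}S_{[nt],[vs]}$, where $[x]$ is the
integer part of $x$, and let $W$ be the standard Brownian sheet.

\begin{theorem}
\label{fclt}In either part of Theorem \ref{main}, for $P$-almost every $\omega$,
we have $W_{n,v}\Rightarrow\sigma W$ under $P^{\omega}$ in the uniform topology as
$(n,v)\rightarrow\infty$.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{fclt}}

\medskip

Again let $\sigma>0$ and let $T$ be ergodic. Take $t=a/m$ and $s=b/m$, with
integers $1\leq a,b\leq m$, and put $p=[n/m]$, $q=[v/m]$. Then
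$|Z_{[nt],[vs]}|^{2}$ lies between $|Z_{ap,bq}|^{2}$ and
$|Z_{a(p+1),b(q+1)}|^{2}$. By (\ref{conv}) and (\ref{mean}), both
$(nv)^{-1}|Z_{[nt],[vs]}|^{2}$ and its conditional expectation given
$\mathcal{F}_{0,0}$ tend a.s. to $\sigma^{2}ts$. By monotonicity this holds,
outside one null set, for all $(t,s)\in[0,1]^{2}$.

For a rectangle $Q=(t,t']\times(s,s']$ of area $\mu(Q)>0$, let $A_{Q}$ be the
submatrix of $A=(nv)^{-1/2}Z_{n,v}$ with indices $[nt]\leq i<[nt']$ and
$[vs]\leq j<[vs']$. Let $\Delta(Q)$ be the sum of its entries. Fix $\omega$ outside
the null sets met so far. For every $Q$, we then have
$|A_{Q}|^{2}\rightarrow\sigma^{2}\mu(Q)$ $P^{\omega}$-a.s. and, by orthogonality,
\begin{equation}
E^{\omega}\Delta(Q)^{2}=E^{\omega}|A_{Q}|^{2}\rightarrow\sigma^{2}\mu(Q).
\label{second}
\end{equation}
Given disjoint rectangles $Q_{l}$ and reals $\lambda_{l}$, not all zero, multiply
each block $A_{Q_{l}}$ by $\lambda_{l}$ and set the other entries of $A$ to zero.
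The result is an orthomartingale matrix of operator norm at most
$\Vert A\Vert\sum_{l}|\lambda_{l}|$. Theorem \ref{matrix} gives
\[
\sum\nolimits_{l}\lambda_{l}\Delta(Q_{l})\Rightarrow
N\Big(0,\sigma^{2}\sum\nolimits_{l}\lambda_{l}^{2}\mu(Q_{l})\Big).
\]
Hence the finite dimensional distributions converge to those of $\sigma W$.

For tightness we adapt the argument of Brown (1971). Fix $\varepsilon>0$ and let
$g(x)=(|x|-\varepsilon)^{+}$. Let $Q$ be one of the $2m$ strips obtained by cutting
the unit square into $m$ equal parts, horizontally or vertically. Let $Y_{i,j}$ be
the sum of the entries in the first $i$ rows and first $j$ columns of $A_{Q}$.
Since $g$ is convex, $\max_{j}g(Y_{i,j})$ is a submartingale in $i$, and
$g(Y_{i,j})$ is a submartingale in $j$. Doob's inequality, used twice as in the
proof of Cairoli's inequality, gives
\[
P^{\omega}\big(\max\nolimits_{i,j}|Y_{i,j}|>2\varepsilon\big)\leq
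16\,\varepsilon^{-2}E^{\omega}g(\Delta(Q))^{2}.
\]
Now $\Delta(Q)\Rightarrow\sigma\xi/\sqrt{m}$ with $\xi$ standard normal, and by
(\ref{second}) the variables $\Delta(Q)^{2}$ are uniformly integrable. So the sum
of these bounds over the $2m$ strips converges to
\[
32\,\varepsilon^{-2}E\big((\sigma|\xi|-\varepsilon\sqrt{m})^{+}\big)^{2},
\]
which tends to $0$ as $m\rightarrow\infty$. If none of the $2m$ events occurs, the
oscillation of $W_{n,v}$ on each of the $m^{2}$ grid squares is at most
$8\varepsilon$. Theorem \ref{tight} completes the proof. $\square$

\section{Auxiliary results\label{aux}}

The martingale CLT below is Theorem 2.3 of McLeish (1974).

\begin{theorem}
\label{mcleish}For each $r$, let $(D_{r,i})_{1\leq i\leq k_{r}}$ be martingale
differences. Suppose that $\sup_{r}E\max_{i}D_{r,i}^{2}<\infty$ and that, in
probability, $\max_{i}|D_{r,i}|\rightarrow0$ and
$\sum_{i}D_{r,i}^{2}\rightarrow\sigma^{2}>0$. Then
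$\sum_{i}D_{r,i}\Rightarrow N(0,\sigma^{2})$.
\end{theorem}

For the two parts of the next result, see respectively Theorems 3.5 and 1.1 in
Chapter 6 of Krengel (1985). We write $f\in L\log L$ when
$E(|f|\log(1+|f|))<\infty$.

\begin{theorem}
\label{ergodic}Let $U$ and $V$ be commuting positive linear operators which are
contractions of both $L_{1}(P)$ and $L_{\infty}(P)$. If $f\in L_{1}$, the averages
$(pq)^{-1}\sum_{i=0}^{p-1}\sum_{j=0}^{q-1}U^{i}V^{j}f$ converge a.s. as
$p=q\rightarrow\infty$. If $f\in L\log L$, they converge a.s. as
$p\wedge q\rightarrow\infty$.
\end{theorem}

The last criterion, used only in Section \ref{functional}, follows from Theorems
1.5.4 and 1.5.6 of van der Vaart and Wellner (1996).

\begin{theorem}
\label{tight}Let $Y_{r}$ be random bounded functions on $[0,1]^{2}$ whose finite
dimensional distributions converge to those of a continuous process $Y$. Suppose
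that for all $\varepsilon,\eta>0$ there is a finite partition of $[0,1]^{2}$ such
that, for all large $r$, the oscillation of $Y_{r}$ on some cell exceeds
$\varepsilon$ with probability less than $\eta$. Then $Y_{r}\Rightarrow Y$ in the
uniform topology.
\end{theorem}

\end{document}
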